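\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}

\begin{document}

\title{Rigidity in $\ell_q^d$ for graphs with degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020: 52C25, 05C10, 05B35.}

\begin{abstract}
The Kitson--Power conjecture asserts that, for $q\neq 2$, the minimally rigid graphs in $\ell_q^d$ are the $(d,d)$-tight graphs. Sharp cases are established here in every dimension and for every integer $q\geq 3$. Every graph of maximum degree at most $2d-1$ is independent, and every $2d$-connected $2d$-regular bipartite graph is rigid. The conjectured rank is also confirmed for all complete bipartite graphs. The proofs use a degeneration of the rigidity matrix to characteristic $p$, where $p$ divides $q-1$. In the limit the rank is given by a min-max formula.
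\end{abstract}

\maketitle

\section{Introduction}

In 2014 Kitson and Power \cite{kit-pow} proved a non-Euclidean counterpart of Laman's theorem.

\begin{thm}\label{t:plane}
Let $1<q<\infty$ with $q\neq 2$. A simple graph is minimally rigid in $\ell_q^2$ if and only if it is $(2,2)$-tight.
\end{thm}

The count is necessary in every dimension, and they raised the question of its sufficiency. This is stated as a conjecture by Dewar, Kitson and Nixon \cite{dew-kit-nix}. It also motivates the study of $(3,3)$-tight surface graphs in Power \cite{pow}.

\begin{conj}\label{c:KP}
Let $1<q<\infty$ with $q\neq 2$. Every $(d,d)$-sparse simple graph is independent in $\ell_q^d$. In particular, every $(d,d)$-tight simple graph is minimally rigid.
\end{conj}

In general dimension, \cite{dew-kit-nix} proves the conjecture for connected graphs with minimum degree at most $d+1$ and maximum degree at most $d+2$. It also does so for graphs obtained by a bracing operation, such as $K_{2d}$. Since $(d,d)$-tight graphs have average degree close to $2d$, the degree bound covers only about half of the relevant range when $d$ is large. We obtain results for the whole range. Throughout, $d\geq 2$ and $q\geq 3$ are integers, so that all the polynomial norms, those with $q$ even, are included.

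\begin{thm}\label{t:degree}
(i) Every simple graph with maximum degree at most $2d-1$ is independent in $\ell_q^d$.

(ii) The cone over a simple graph with maximum degree at most $2d-2$ is independent in $\ell_q^d$. In particular, the cone over any $(2d-2)$-regular graph is minimally rigid.
\end{thm}

\begin{thm}\label{t:bipartite}
(i) A $2d$-connected bipartite graph is rigid in $\ell_q^d$ if every vertex in one of its two classes has degree $2d$.

(ii) The rank of $K_{m,n}$ in $\ell_q^d$ is $\min\{mn,\ d(m+n-1)\}$.
\end{thm}

The constants cannot be improved. A $2d$-regular graph has too many edges to be independent, and the $(2d-1)$-connected graph $K_{2d-1,2d-1}$ has too few edges to be rigid. We do not prove Conjecture \ref{c:KP} in full, and the limits of the method are described at the end of the paper.

In Section \ref{s:reduction} we prove a reduction theorem. It bounds the rank of a graph from below in terms of simpler matrices that are associated with a partition of the vertices into two sets. In Section \ref{s:degree} this is applied to a maximum cut, giving Theorem \ref{t:degree}. Section \ref{s:bipartite}, which does not depend on Section \ref{s:degree}, gives partition inequalities that imply the rigidity of a bipartite graph, and Theorem \ref{t:bipartite} follows from these. The final section has examples.

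All graphs are finite and simple. For $G=(V,E)$ and disjoint $X,Y\subseteq V$, write $e(X)$ for the number of edges within $X$ and $e(X,Y)$ for the number between $X$ and $Y$. The graph is \emph{$(d,d)$-sparse} if $e(X)\leq d(|X|-1)$ for all nonempty $X$, and is \emph{$(d,d)$-tight} if equality also holds for $X=V$. The \emph{cone} over $G$ is obtained by adding a vertex adjacent to all others.

The \emph{rigidity matrix} at a placement $x:V\to\bR^d$ is the derivative of the map $x\mapsto(\|x_a-x_b\|_q^q)_{ab\in E}$. The \emph{rank} $r(G)$ is its largest rank over all placements. Translations lie in the kernel, so $r(G)\leq d(|V|-1)$. We say that $G$ is \emph{rigid} if equality holds, \emph{independent} if $r(G)=|E|$, and \emph{minimally rigid} if it is both. Subgraphs of independent graphs are independent.

Both theorems fail badly for the Euclidean norm. There $K_{d+2}$ is dependent, and so is $K_{d+2,d+2}$ by the work of Bolker and Roth \cite{bol-rot}. A proof must therefore make real use of $q\neq2$, and ours does so through the existence of a prime divisor of $q-1$. For even $q$ the ranks in question are the dimensions of certain secant varieties. This is the viewpoint of Sugiyama and Tanigawa \cite{sug-tan}, who consider global rigidity.

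Several ingredients come from elsewhere. The scaling in Lemma \ref{l:expansion} is modelled on the degeneration of Kummer coverings to Artin--Schreier coverings \cite{sek-oor-suw}. Lemma \ref{l:minmax} is a known rank formula; see Lov\'asz \cite{lov} and Murota \cite{mur}. The use of random vertex orderings to estimate ranks follows Vill\'anyi \cite{vil}. Lemma \ref{l:whiteley} is Whiteley's theorem on hyperplanes with generic normals \cite{whi}, which we need in positive characteristic.

\section{The reduction theorem}\label{s:reduction}

Put $k=q-1\geq 2$. For a vector $x$ with $d$ coordinates in any field, let
\[
\varphi(x)=(x_1^k,\dots,x_d^k).
\]
Let $R(G,x)$ be the matrix whose row for the edge $ab$ is, up to sign, the linear form
\[
\varphi(x_a-x_b)\cdot(u_a-u_b)
\]
in the unknown vectors $u_a$, $a\in V$. Consider the real placements in which all $d$ coordinates order the vertices strictly and in the same way. These form a nonempty open set, and on it the rigidity matrix agrees with $R(G,x)$ up to nonzero row factors. A nonzero polynomial cannot vanish on an open set, and so
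\begin{equation}\label{e:anyfield}
r(G)\geq \rank R(G,x)
\end{equation}
for every placement $x$ with coordinates in any field of characteristic $0$.

\begin{definition}
A partition $V=A\cup B$ is \emph{admissible} if each vertex of $A$ has degree at most $2d$ and has at most $d-1$ neighbours in $A$.
\end{definition}

Fix an admissible partition and a prime $p$ dividing $k$. Introduce vectors $\xi_a$, for $a\in A$, and $\eta_b$, for $b\in B$, each consisting of $d$ independent indeterminates. Let $\bF=\bF_p(\xi,\eta)$ and $c_a=\varphi(\xi_a)$.

For $Y\subseteq A$ define a matrix $N_Y$ over $\bF$ as follows. The unknowns are vectors $u_b\in\bF^d$, for $b\in B$, and scalars $s_a$, for $a\in Y$. The rows are
\begin{align*}
&\varphi(\eta_b-\eta_{b'})\cdot(u_b-u_{b'}) &&\text{for edges $bb'$ with $b,b'\in B$},\\
&s_a-c_a\cdot u_b &&\text{for edges $ab$ with $a\in Y$, $b\in B$}.
\end{align*}
One may think of each vertex of $Y$ as a hyperplane with a fixed normal, in which its neighbours in $B$ must lie. By the \emph{corank} of a matrix we mean its number of rows minus its rank.

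\begin{thm}\label{t:reduction}
For each admissible partition of $G$ there is a set $Y\subseteq A$ such that
\[
r(G)\geq |E|-e(Y)-\corank N_Y+(d-1)|Y|.
\]
\end{thm}

\noindent\emph{Proof scheme.} The vertices of $B$ are placed in a small $p$-adic cluster. Seen from a vertex $a$ of $A$, all edges to the cluster then have the same leading direction $c_a$. At one particular radius the next order term has two summands of equal size. One of these depends on $\xi_a$ only through Frobenius powers and the other does not. After reduction modulo $p$ the second summand therefore supplies $d$ parameters for $a$, each occurring in a matrix of rank at most one, which behave as independent indeterminates. The rank of such a matrix is a minimum over sets of parameters. By symmetry of the coordinates, some minimising set contains all or none of the parameters of each vertex. A vertex of the first kind has $2d$ columns available, enough for all of its edges. The vertices of the second kind form $Y$.

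\medskip

We use two elementary facts repeatedly. The first is that the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. The second is that a vector of linearly independent polynomials in some indeterminates lies in no proper subspace defined over a field not involving those indeterminates. For example, for fixed $b$, any $d$ of the vectors $c_a$ and $\varphi(\eta_b-\eta_{b'})$, with $b'\neq b$, are linearly independent, since each one involves new indeterminates.

Let $Q=p^\nu$ be the largest power of $p$ dividing $k$, and let $P=Q/p$. Choose $\pi$ with $\pi^{Q-P}=p$. The polynomial $t^{Q-P}-p$ is Eisenstein, so the localisation $\mathcal O$ of $\bZ[\pi]$ at $(\pi)$ is a discrete valuation ring with uniformiser $\pi$ and residue field $\bF_p$.

\begin{lemma}\label{l:expansion}
There are units $\alpha,\beta$ of $\mathcal O$ such that, in $\mathcal O[\xi,\eta]$,
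\[
(\xi-\pi\eta)^k\equiv \xi^k+\pi^Q\bigl(\alpha\,\xi^{k-Q}\eta^Q+\beta\,\xi^{k-P}\eta^P\bigr)\pmod{\pi^{Q+1}}.
\]
\end{lemma}

\begin{proof}
The terms $\binom kj\pi^j$ with $j>Q$ are divisible by $\pi^{Q+1}$. Let $1\leq j\leq Q$ and let $p^\mu$ be the largest power of $p$ dividing $j$. We have
\[
\binom kj=\frac kj\prod_{i=1}^{j-1}\frac{k-i}{i},
\]
and each factor of the product is a $p$-adic unit because $Q$ divides $k$ and $i<Q$. So the $\pi$-adic valuation of $\binom kj\pi^j$ is $(\nu-\mu)(Q-P)+j$. This equals $Q$ for $j=Q$ and for $j=P$. It exceeds $Q$ for the other $j$ with $\mu=\nu-1$. It also exceeds $Q$ when $\mu\leq\nu-2$, since $2(Q-P)\geq Q$.
\end{proof}

The next lemma rests on two standard results, for which see \cite{mur}. Write $C[I,J]$ for the submatrix of $C$ with rows $I$ and columns $J$. The first result is the inequality
\begin{multline}\label{e:bisub}
\rank C[I,J]+\rank C[I',J']\\ \geq \rank C[I\cap I',J\cup J']+\rank C[I\cup I',J\cap J'].
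\end{multline}
The second is the K\"onig--Egerv\'ary theorem for mixed matrices. Let $C$ be a matrix over a field $K$, and let $T$ be a matrix of the same size whose nonzero entries are algebraically independent over $K$. Then $\rank(C+T)$ is the minimum, over all pairs $I,J$ with $T[I,J]=0$, of $\rank C[I,J]$ plus the number of rows and columns omitted.

\begin{lemma}\label{l:minmax}
Let $L_0$ be a matrix over $K$. For $j$ in a finite set $S$, let $y_j$ be a column vector and $\lambda_j$ a row vector over $K$, and let the $t_j$ be independent indeterminates. For $I\subseteq S$ put
\[
\rho(I)=\rank\begin{pmatrix}L_0&(y_j)_{j\in I}\\ (\lambda_j)_{j\notin I}&0\end{pmatrix}.
\]
Then $\rank\bigl(L_0+\sum_j t_jy_j\lambda_j\bigr)=\min_I\rho(I)$, and there is a unique largest minimising set $I$.
\end{lemma}

\begin{proof}
Taking a Schur complement, the matrix
\[
\begin{pmatrix}L_0&(y_j)_{j\in S}\\ (\lambda_j)_{j\in S}&-\operatorname{diag}(t_j^{-1})\end{pmatrix}
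\]
has rank $|S|+\rank(L_0+\sum t_jy_j\lambda_j)$. Apply the theorem on mixed matrices to it. Omitting a further row or column costs $1$ and lowers the rank by at most $1$. So we may assume that, for each $j\in S$, exactly one of row $j$ and column $j$ is omitted, and that nothing else is. This gives the formula. By \eqref{e:bisub} the function $\rho$ is submodular, so a union of minimising sets is minimising.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduction}]
\emph{Step 1: reduction modulo $\pi$.} Over the field $\bQ(\pi)(\xi,\eta)$ take the placement $x_a=\xi_a$, for $a\in A$, and $x_b=\pi\eta_b$, for $b\in B$. By Lemma \ref{l:expansion},
\[
\varphi(x_a-x_b)=c_a+\pi^Qg_{ab}\qquad (a\in A,\ b\in B),
\]
where $g_{ab}$ is a vector over $\mathcal O[\xi,\eta]$ whose $i$th coordinate is congruent modulo $\pi$ to
\[
\alpha\,\xi_{a,i}^{k-Q}\eta_{b,i}^Q+\beta\,\xi_{a,i}^{k-P}\eta_{b,i}^P.
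\]
For $a\in A$ make the substitution
\[
u_a=\pi^{-Q}\tau_a+s_a\,c_{a,1}^{-1}e_1,\qquad c_a\cdot\tau_a=0,
\]
where $e_1,\dots,e_d$ is the standard basis and $\tau_a$ is expressed in the basis $c_{a,1}e_i-c_{a,i}e_1$, $2\leq i\leq d$. Multiply the rows for edges within $A$ by $\pi^Q$, and those for edges within $B$ by $\pi^{-k}$.

All entries now lie in the localisation of $\mathcal O[\xi,\eta]$ at $(\pi)$, which has residue field $\bF$. Reduction modulo $\pi$ gives the matrix $L$ over $\bF$ with rows
\begin{align*}
&\varphi(\xi_a-\xi_{a'})\cdot(\tau_a-\tau_{a'}) &&(a,a'\in A),\\
&s_a-c_a\cdot u_b+\sum_{i=1}^d\bigl(\alpha\,\xi_{a,i}^{k-Q}\eta_{b,i}^Q+t_{a,i}\,\eta_{b,i}^P\bigr)\tau_{a,i} &&(a\in A,\ b\in B),\\
&\varphi(\eta_b-\eta_{b'})\cdot(u_b-u_{b'}) &&(b,b'\in B),
\end{align*}
where $t_{a,i}=\beta\,\xi_{a,i}^{k-P}$ and $\alpha,\beta$ are now nonzero elements of $\bF_p$. Reduction does not increase rank, so $r(G)\geq\rank L$ by \eqref{e:anyfield}.

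\medskip

\emph{Step 2: the $t_{a,i}$ behave as indeterminates.} Let $K$ be the subfield of $\bF$ generated by the $\xi_{a,i}^Q$ and the $\eta_{b,i}$. Since $Q$ divides $k$, the elements $\xi_{a,i}^k$ and $\xi_{a,i}^{k-Q}$ lie in $K$. So does
\[
(\xi_{a,i}-\xi_{a',i})^k=(\xi_{a,i}^Q-\xi_{a',i}^Q)^{k/Q}.
\]
Hence
\[
L=L_0+\sum_{a\in A}\sum_{i=1}^d t_{a,i}\,y_{a,i}\lambda_{a,i},
\]
with $L_0$, $y_{a,i}$ and $\lambda_{a,i}$ defined over $K$. Here $\lambda_{a,i}$ is the linear form $\tau_{a,i}$. The column $y_{a,i}$ has the entry $\eta_{b,i}^P$ in each row $ab$ with $b\in B$, and is zero elsewhere.

Each $t_{a,i}$ multiplies a matrix of rank at most one. So every minor of $L$ is a $K$-linear combination of square-free monomials in the $t_{a,i}$. Since $Q$ does not divide $k-P$, these monomials have pairwise distinct exponent vectors in $\xi$ modulo $Q$, and they are therefore linearly independent over $K$. It follows that the rank of $L$ is unchanged when the $t_{a,i}$ are replaced by independent indeterminates over $K$. By Lemma \ref{l:minmax}, $\rank L=\rho(I)$, where $I\subseteq A\times\{1,\dots,d\}$ is the largest minimising set.

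\medskip

\emph{Step 3: symmetry.} A permutation of $\{1,\dots,d\}$ gives an automorphism of $K$, by acting on the second index of every indeterminate. It also permutes the coordinates of the unknowns $u_b$ and $\tau_a$. Together these maps respect the conditions $c_a\cdot\tau_a=0$, preserve the rows of $L_0$, and permute the $y_{a,i}$ and the $\lambda_{a,i}$. So $\rho$ is invariant under the permutation, and hence so is its largest minimising set. Thus $I=X\times\{1,\dots,d\}$ for some $X\subseteq A$.

Put $Y=A\setminus X$. For $a\in Y$ the forms $\lambda_{a,1},\dots,\lambda_{a,d}$ span the dual of the $(d-1)$-dimensional space in which $\tau_a$ lies. Therefore
\begin{equation}\label{e:rankL}
\rank L=(d-1)|Y|+\rank M,
\end{equation}
where $M$ is obtained from $L_0$ by deleting the columns of $\tau_a$, for $a\in Y$, and adjoining the columns $y_{a,i}$, for $a\in X$. Write $\sigma_{a,i}$ for the unknown belonging to the column $y_{a,i}$.

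\medskip

\emph{Step 4: the edges meeting $X$.} Fix $a\in X$. The unknowns $s_a,\tau_a,\sigma_a$ form a space of dimension $2d$, and they occur only in the rows for edges at $a$. We claim that these rows are independent on this space.

An edge $aa'$ within $A$ gives the form $\varphi(\xi_a-\xi_{a'})\cdot\tau_a$. There are at most $d-1$ such edges, so the vectors $\varphi(\xi_a-\xi_{a'})$ together with $c_a$ are linearly independent. Hence these forms are independent on the space $c_a\cdot\tau_a=0$.

An edge $ab$ with $b\in B$ gives the form
\[
s_a+\sum_i\alpha\,\xi_{a,i}^{k-Q}\tau_{a,i}\,\eta_{b,i}^Q+\sum_i\sigma_{a,i}\,\eta_{b,i}^P.
\]
The monomials $1,\eta_{b,i}^Q,\eta_{b,i}^P$ are distinct. So this form does not vanish at any nonzero vector $(s_a,\tau_a,\sigma_a)$ whose entries are free of $\eta_b$. Add these rows one at a time. Since $a$ has degree at most $2d$, at each stage the earlier rows have such a vector in their kernel, and the new row is independent of them. This proves the claim.

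Now order $X$ and assign each edge meeting $X$ to its first endpoint in $X$. This makes $M$ block triangular, with a block of independent rows for each $a\in X$. The final block has the edges within $Y\cup B$ as its rows, and it consists of $N_Y$ together with $e(Y)$ zero rows. Hence
\[
\rank M\geq |E|-e(Y)-\corank N_Y,
\]
and the theorem follows from \eqref{e:rankL}.
\end{proof}

\section{Maximum cuts and degree bounds}\label{s:degree}

By Theorem \ref{t:reduction}, a graph with an admissible partition is independent provided that
\begin{equation}\label{e:goal}
e(Y)+\corank N_Y\leq (d-1)|Y|\qquad\text{for all }Y\subseteq A.
\end{equation}
We estimate the corank in two lemmas. The first concerns the columns $u_b$, and the second the columns $s_a$. We write $t^+=\max\{t,0\}$.

\begin{lemma}\label{l:ucolumns}
Let $Y\subseteq A$ and $B'\subseteq B$. Suppose that each $b\in B'$ has degree at most $2d-1$ and has at most $d-1$ neighbours in $B'$. Let $g_b$ be the number of neighbours of $b$ in $Y\cup(B\setminus B')$. Let $N'$ be the submatrix of $N_Y$ formed by the columns of $u_b$, for $b\in B'$, and the rows for edges meeting $B'$. Then
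\[
\corank N'\leq \frac12\sum_{b\in B'}(g_b-1)^+.
\]
\end{lemma}

\begin{proof}
Choose a linear order on $B'$ and assign each row to the first endpoint of its edge in $B'$. This makes $N'$ block triangular. The block of $b$ has $g_b+j_b$ rows, where $j_b$ is the number of later neighbours of $b$ in $B'$. Any $d$ of these rows are independent, and so
\[
\corank N'\leq\sum_{b\in B'}(g_b+j_b-d)^+.
\]
Now choose the order uniformly at random. If $b$ has $i$ neighbours in $B'$, then $j_b$ is uniformly distributed on $\{0,\dots,i\}$. The expected value of the term for $b$ is thus $h(g_b)$, where
\[
h(g)=\frac1{i+1}\sum_{j=0}^i(g+j-d)^+.
\]
The function $h$ is convex, and $h(0)=h(1)=0$ since $i\leq d-1$. Let $F=2d-1-i$, so that $g_b\leq F$ and $F\geq d\geq2$. Then
\[
h(F)=F+\frac i2-d=\frac{F-1}2.
\]
By convexity $h(g)\leq (g-1)/2$ for $1\leq g\leq F$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:scolumns}
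Let $Y\subseteq A$ and suppose that each vertex of $Y$ has at least $d$ neighbours in $B$. Let $W$ be the set of vertices of $B$ that have a neighbour in $Y$. Let $\delta$ be the dimension of the projection of $\ker N_Y$ to the coordinates $(s_a)_{a\in Y}$. Then $\delta\leq|W|$.
\end{lemma}

\begin{proof}
Given a linear order on $Y$, call $a\in Y$ \emph{early} if each of its neighbours $b\in B$ has fewer than $d$ neighbours in $Y$ that precede $a$.

Suppose that $(u,s)\in\ker N_Y$ and that $s$ vanishes at the early vertices. We show by induction along the order that $s=0$. A vertex $a$ that is not early has a neighbour $b$ with $d$ neighbours $a'$ preceding $a$. For these $c_{a'}\cdot u_b=s_{a'}=0$, so $u_b=0$, and so $s_a=0$. Thus $\delta$ is at most the number of early vertices.

Let $f_b$ be the number of neighbours of $b$ in $Y$. In a uniformly random order, the probability that $a$ is early is at most $d/f_b$ for each neighbour $b\in B$. There are at least $d$ such neighbours, so this probability is at most the sum of $1/f_b$ over them. Summing over $a\in Y$ gives
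\[
\delta\leq\sum_{b\in W}f_b\cdot\frac1{f_b}=|W|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degree}]
A graph of maximum degree at most $D$ is a subgraph of a $D$-regular graph. To see this, take two copies, join each vertex of degree less than $D$ to its copy, and repeat. So in both parts we may assume that the given graph is regular of the stated degree. Also, in a maximum cut each vertex has at least half of its neighbours on the other side, since otherwise moving it would enlarge the cut.

\medskip

(i) Let $G$ be $(2d-1)$-regular and let $V=A\cup B$ be a maximum cut. Each vertex has at most $d-1$ neighbours on its own side and at least $d$ on the other. In particular the partition is admissible.

Let $Y\subseteq A$, and let $W$ and $\delta$ be as in Lemma \ref{l:scolumns}. Take $B'=B$ in Lemma \ref{l:ucolumns}. Then $N'$ is $N_Y$ without the columns $s_a$, and
\[
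\corank N'\leq \tfrac12\bigl(e(Y,B)-|W|\bigr).
\]
Restoring those columns increases the rank by $|Y|-\delta$. We have $\delta\leq|Y|$ and $\delta\leq|W|$, so $\delta\leq\frac12(|Y|+|W|)$. Therefore
\[
\corank N_Y=\corank N'-|Y|+\delta\leq\tfrac12\bigl(e(Y,B)-|Y|\bigr).
\]
Since $2e(Y)+e(Y,B)\leq(2d-1)|Y|$, the inequality \eqref{e:goal} holds.

\medskip

(ii) Let $G$ be the cone, with apex $w$, over a $(2d-2)$-regular graph $H$. Let $A\cup B'$ be a maximum cut of $H$ and put $B=B'\cup\{w\}$. This partition is admissible, and Lemma \ref{l:ucolumns} applies to $B'$. For $Y\subseteq A$, the number $g_b-1$ is the number of neighbours of $b$ in $Y$. So $\corank N'\leq\frac12e(Y,B')$.

The rows of $N_Y$ that are not rows of $N'$ are those for the edges $aw$, with $a\in Y$. They vanish on the columns of $N'$, and they form an identity matrix on the columns $s_a$. Hence $\corank N_Y\leq\corank N'$. Since $2e(Y)+e(Y,B')\leq(2d-2)|Y|$, the inequality \eqref{e:goal} holds and $G$ is independent.

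Finally, if $H$ has $n$ vertices then $G$ has $n+1$ vertices and $dn$ edges, so it is minimally rigid.
\end{proof}

\section{Bipartite graphs and partition inequalities}\label{s:bipartite}

In this section $G$ is bipartite with nonempty classes $A$ and $B$, and every vertex of $A$ has degree at most $2d$. The partition $V=A\cup B$ is then admissible, and $N_Y$ has only the rows $s_a-c_a\cdot u_b$. For a partition $\cP$ of $B$, let $n_a(\cP)$ be the number of parts that contain a neighbour of $a$.

The following lemma is due to Whiteley \cite{whi} over the real field. We include a proof that is valid in any characteristic. It uses Hall's theorem in the way that is familiar from the study of zero patterns of MDS codes; see \cite{bra-gop-mak}.

We also need the rank formula of Edmonds \cite{edm}. Let $f$ be a nondecreasing integer-valued function on the nonempty subsets of a finite set. Suppose that $f$ is submodular on intersecting pairs and equal to $1$ on singletons. Call a set $\cK$ \emph{sparse} if $|\cK'|\leq f(\cK')$ for all nonempty $\cK'\subseteq\cK$. Then the largest size of a sparse set is the minimum of $\sum_i f(\cJ_i)$ over all partitions $\{\cJ_i\}$ of the ground set.

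\begin{lemma}\label{l:whiteley}
For each $Y\subseteq A$ there is a partition $\cP$ of $B$ such that
\[
\dim\ker N_Y\leq d|\cP|-\sum_{a\in Y}\bigl(n_a(\cP)-1\bigr).
\]
\end{lemma}

\begin{proof}
Let $Y_b$ be the set of neighbours of $b$ in $Y$, and let $\cJ$ be the family of all sets of size $d+1$ that are contained in some $Y_b$. For $J\in\cJ$ let $\gamma_J\in\bF^Y$ be the linear dependency of the vectors $c_a$, $a\in J$, given by Cramer's rule. A vector $s\in\bF^Y$ extends to an element of $\ker N_Y$ if and only if it is orthogonal to every $\gamma_J$. Hence
\begin{equation}\label{e:kernel}
\dim\ker N_Y=|Y|-\dim\operatorname{span}\{\gamma_J:J\in\cJ\}+\sum_{b\in B}(d-|Y_b|)^+.
\end{equation}

For a nonempty subfamily $\cK$ of $\cJ$ put $f(\cK)=|\bigcup\cK|-d$. We claim that if $\cK$ is sparse then the vectors $\gamma_J$, $J\in\cK$, are independent.

Let $H$ be the $\cK\times Y$ matrix with independent indeterminates over $\bF_p$ in the positions $(J,a)$ with $a\in J$, and zeros elsewhere. By sparsity and Hall's theorem, the rows of $H$ remain independent when any $d$ columns are deleted. Thus $\ker H$ projects onto every set of $d$ coordinates. Take $d$ generic vectors of $\ker H$, and let $c'_a$ be the vector of their $a$th coordinates. Then any $d$ of the $c'_a$ are independent, and row $J$ of $H$ is a linear dependency of the $c'_a$ with $a\in J$. So the Cramer vectors for $c'$ are nonzero multiples of the rows of $H$, and they are independent. The entries of the Cramer vectors are polynomials over $\bF_p$ in the normals, and the coordinates of the $c_a$ are algebraically independent. The claim follows.

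By the formula of Edmonds there is therefore a partition $\{\cJ_i\}$ of $\cJ$ with
\begin{equation}\label{e:span}
\dim\operatorname{span}\{\gamma_J:J\in\cJ\}\geq\sum_i\Bigl(\bigl|\textstyle\bigcup\cJ_i\bigr|-d\Bigr).
\end{equation}
If the unions of two classes share at least $d$ elements, then merging the classes does not increase the sum. So we may assume that this never happens. Any two $(d+1)$-subsets of $Y_b$ are joined by a chain of such subsets in which consecutive members share $d$ elements. Hence they all lie in one class.

Let $B_i$ be the set of vertices $b$ with $|Y_b|>d$ for which this class is $\cJ_i$. Then $\bigcup\cJ_i=\bigcup_{b\in B_i}Y_b$. Let $\cP$ consist of the sets $B_i$ and the singletons $\{b\}$ with $|Y_b|\leq d$. By \eqref{e:kernel} and \eqref{e:span},
\[
\dim\ker N_Y\leq|Y|+\sum_{Z\in\cP}\Bigl(d-\bigl|\textstyle\bigcup_{b\in Z}Y_b\bigr|\Bigr)=d|\cP|-\sum_{a\in Y}\bigl(n_a(\cP)-1\bigr). \qedhere
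\]
\end{proof}

\begin{thm}\label{t:partition}
Let $G$ be bipartite with classes $A$ and $B$, and suppose that every vertex of $A$ has degree at most $2d$. Then $r(G)$ is at least the minimum, over all partitions $\cP$ of $B$, of
\[
d|V|-d|\cP|+\sum_{a\in A}\min\{n_a(\cP)-1,\ \deg a-d\}.
\]
In particular, $G$ is rigid if every partition $\cP$ of $B$ satisfies the \emph{partition inequality}
\begin{equation}\label{e:partition}
\sum_{a\in A}\min\{n_a(\cP)-1,\ \deg a-d\}\geq d(|\cP|-1).
\end{equation}
\end{thm}

\begin{proof}
Take $Y$ as in Theorem \ref{t:reduction} and $\cP$ as in Lemma \ref{l:whiteley}. We have $e(Y)=0$, and $N_Y$ has $e(Y,B)$ rows and $d|B|+|Y|$ columns. So
\begin{align*}
r(G)&\geq\sum_{a\in A\setminus Y}\deg a+(d-1)|Y|+d|B|+|Y|-\dim\ker N_Y\\
&\geq d|V|-d|\cP|+\sum_{a\in A\setminus Y}(\deg a-d)+\sum_{a\in Y}\bigl(n_a(\cP)-1\bigr),
\end{align*}
which gives the result.
\end{proof}

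\begin{proof}[Proof of Theorem \ref{t:bipartite}]
(i) Let $A$ be the class whose vertices have degree $2d$. The inequality \eqref{e:partition} is trivial for $|\cP|=1$, so suppose that $|\cP|\geq2$.

Consider a part of $\cP$. The vertices of $A$ that have neighbours both in this part and in another one separate it from the rest of $B$. By connectivity there are at least $2d$ of them. Summing over the parts,
\[
\sum_{a:\,n_a(\cP)\geq2}n_a(\cP)\geq2d|\cP|.
\]
For $2\leq n\leq2d$ we have $\min\{n-1,d\}\geq n/2$. So the left side of \eqref{e:partition} is at least $d|\cP|$, and $G$ is rigid.

\medskip

(ii) The stated value is an upper bound for the rank. Assume that $m\leq n$, and first that $m\leq2d$. Take $|B|=m$ and $|A|=n$. For a partition with $t$ parts, the expression in Theorem \ref{t:partition} is
\[
d(m+n-t)+n\min\{t-1,\ m-d\}.
\]
If $m\leq d$ this is smallest at $t=m$, where it equals $mn$. If $m>d$ it is a concave function of $t\in[1,m]$, with the values $d(m+n-1)$ and $mn$ at the endpoints. This proves the formula for $m\leq 2d$.

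If $m>2d$ then $K_{2d,n}$ is rigid by the case just proved. Adding a vertex of degree at least $d$ increases the rank of the generic matrix $R$ by at least $d$, and all of the lower bounds above are bounds for this rank. So $K_{m,n}$ is rigid, as required.
\end{proof}

\section{Minimal rigidity and examples}\label{s:examples}

\begin{example}{\bf Torus graphs.}
Let $H$ be a $6$-regular triangulation of the torus or the Klein bottle. By Theorem \ref{t:degree}(ii) the cone over $H$ is minimally rigid in $\ell_q^4$. In the same way, the cone over a $4$-regular quadrangulation of either surface is minimally rigid in $\ell_q^3$. No list of contraction-minimal graphs is needed for these conclusions.
\end{example}

\begin{example}{\bf Hypercubes.}
The graph of the $n$-cube is bipartite, $n$-regular and $n$-connected. By Theorem \ref{t:degree}(i) and an edge count, it is independent in $\ell_q^d$ if and only if $n\leq2d-1$. By Theorem \ref{t:bipartite}(i), it is rigid when $n=2d$.
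\end{example}

\begin{example}{\bf Complete bipartite graphs.}
By Theorem \ref{t:bipartite}(ii), a graph $K_{m,n}$ is minimally rigid in $\ell_q^d$ if and only if
\[
(m-d)(n-d)=d(d-1).
\]
The extreme cases are $K_{d+1,d^2}$ and $K_{2d-1,2d}$. For large $d$ the second of these contains many copies of $K_{d+2,d+2}$, each of which carries a Euclidean stress.
\end{example}

\subsection{Limits of the method}
Two things separate Theorem \ref{t:reduction} from Conjecture \ref{c:KP}.

The first is that a vertex of degree more than $2d$ must be placed in $B$, and our estimates for $N_Y$ need $B$ to induce a graph of small degree. We do not know whether every graph satisfying $e(X)\leq(d-1)|X|$ for all $X$ has a partition to which a version of the theorem applies.

The second is that, in the limit, all edges from a vertex of $A$ to $B$ act on $B$ in a single direction. For example, suppose that a vertex of $A$ is joined by $d$ edges to each of two disjoint rigid graphs. The resulting graph is rigid, but in $N_Y$ this vertex imposes just one constraint on the relative motion of the two pieces. A proof of the full conjecture along these lines would need to recover the constraints that are lost at vertex cuts of size less than $d$.

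\end{document}
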